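\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
 \newtheorem {thm}  {Theorem} [section]
 \newtheorem {prop} [thm]     {Proposition}
 \newtheorem {lem}  [thm]     {Lemma}
 \newtheorem {fact} [thm]     {Fact}
 \newtheorem {dfn}  [thm]     {Definition}
 \newtheorem*{thm*}           {Theorem}
 \newtheorem*{nota}           {Notation}
\theoremstyle{remark}
 \newtheorem {rmk}  [thm]     {Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\at} {\operatorname{at}}
\newcommand{\ch} {\operatorname{ch}}
\newcommand{\rk} {\operatorname{rk}}
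\newcommand{\tr} {\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}

\title[K3 surfaces of genus eleven and Lagrangian blow-ups of the plane]
{K3 surfaces of genus eleven, Fourier-Mukai transforms and\\
Lagrangian blow-ups of the plane in hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blow-up of the projective plane at $n$ very general points admits a Lagrangian immersion into a projective hyperk\"ahler fourfold if and only if $n\le 13$. The immersions come from pairs of rational curves on K3 surfaces of genus eleven. We control the moduli of these curves by a vanishing theorem, which is proved with a Fourier-Mukai transform. We also embed the blow-up at nine general points, which is the first case beyond the del Pezzo surfaces. Whether an embedding exists for $10\le n\le 13$ is left open.
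\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how many general points of the plane can be blown up if the resulting surface is to be immersed in a hyperk\"ahler fourfold. The answer comes from \emph{K3 surfaces of genus eleven} and from the \emph{Fourier-Mukai transforms} defined by their rank two bundles.

A smooth rational surface has no holomorphic two-form, so that any immersion of it into a hyperk\"ahler fourfold is Lagrangian. The basic example is the plane, which is the center of Mukai's elementary transformation \cite{M1}. More generally, the quotient of a K3 surface $X$ by an anti-symplectic involution lies in the Hilbert square $X^{[2]}$ (see \cite{Be2}). In this way one obtains the blow-up of the plane at $n\le 8$ general points. This construction stops at $n=8$, since it needs a smooth curve in $|-2K|$. Blow-ups of the plane as Lagrangian surfaces are the subject of Problem~17 in the recent list \cite{EHK}.

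For $p=(p_1,\ldots,p_n)$, let $S_p$ be the blow-up of $\bbP^2$ at the points $p_i$. Our main result is the exact range of $n$ for immersions.

\begin{thm*}[{Theorems~\ref{thm:upper} and \ref{thm:immersion}}]
\leavevmode
\begin{enumerate}
\item
If $n\le 13$ and $p$ is general, then there are a projective K3 surface $X$ and an immersion $S_p\to X^{[2]}$ which is birational onto its image.
\item
If $n\ge 14$ and $p$ is very general, then $S_p$ has no immersion into any projective hyperk\"ahler fourfold.
\end{enumerate}
\end{thm*}

Part (2) is proved in \S\,\ref{sect:upper}. A count of moduli, based on Voisin's description of the deformations which preserve a Lagrangian \cite{V1}, gives $n\le 14$. We then exclude $n=14$ by a congruence. It is obtained by restricting the second Chern class, as Hassett and Tschinkel did for the plane \cite{HT}. For this one value of $n$ we use the recent theorem of Fu, Wang and Zheng \cite{FWZ} on fourfolds with $b_2=23$.

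For part (1) we take two rational curves on a K3 surface which meet at $n-1$ points. Their product, blown up at these points, is immersed in the Hilbert square. The difficulty is to show that the points can be put in general position. For $n=13$ there is no room to spare, since the K3 surfaces and the configurations of points both depend on $18$ moduli. What we need is the next statement.

\begin{thm*}[{Theorem~\ref{thm:vanishing}}]
Let $L$ be an ample line bundle on a K3 surface $X$ with $(L^2)=20$. Assume that every curve on $X$ has degree at least $2$, and that every line bundle with two independent sections has degree at least $11$. Then $H^i(X,\Omega_X\otimes L)=0$ for all $i$.
\end{thm*}

For a general K3 surface of genus eleven, this vanishing is equivalent to the theorem of Mori and Mukai \cite{MM} that a general curve of genus eleven lies on a K3 surface (see \cite{Be1}). Totaro \cite{To} proved it for every such surface of Picard number one, and Ciliberto, Dedieu and Sernesi \cite{CDS} related its failure to the extendability of the surface. The surfaces we need form Noether-Lefschetz divisors, so that we require a criterion which can be read off from the Picard lattice. The proof is given in \S\,\ref{sect:vanishing}. The use of rank two bundles $E$ with isotropic Mukai vector and of the map $\Sym^2H^0(E)\to H^0(\Sym^2E)$ goes back to Voisin \cite{V2} and Mukai \cite{M3}; see also \cite{ABS,FR}. We show that this map is bijective for \emph{every} member of the moduli space, and we carry this information to $H^1(X,T_X\otimes L^{-1})$ by the universal bundle. The immersions are constructed in \S\,\ref{sect:immersion}. To reach curves of lower genus we use nodal curves of arithmetic genus eleven, an idea taken from \cite{FKPS}.

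The immersions of \S\,\ref{sect:immersion} are not injective for $n\ge 9$. In \S\,\ref{sect:embedding} we obtain an embedding for $n=9$ by another construction.

\begin{thm*}[{Theorem~\ref{thm:nine}}]
The blow-up of $\bbP^2$ at nine general points is a Lagrangian submanifold of a projective hyperk\"ahler fourfold.
\end{thm*}

Thus the largest $n$ for which a very general $S_p$ can be embedded lies between $9$ and $13$. We do not determine this number.

\begin{nota}
We work over $\bbC$. A \emph{hyperk\"ahler fourfold} is a simply connected smooth projective fourfold $M$ such that $H^0(M,\Omega^2_M)$ is spanned by a symplectic form. K3 surfaces are also assumed to be projective. An \emph{immersion} is a morphism of smooth varieties whose differential is injective at every point, and an \emph{embedding} is an injective immersion.

We write $U_n\subset(\bbP^2)^n$ for the set of $n$-tuples of distinct points. A statement holds for a \emph{general} point if it holds on a dense Zariski open set. It holds for a \emph{very general} point if it holds outside countably many proper Zariski closed sets.

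The Mukai vector of a sheaf $E$ on a K3 surface is $v(E)=(\rk E,c_1(E),\chi(E)-\rk E)$. For $v=(r,D,s)$ we put $\langle v^2\rangle=(D^2)-2rs$. If $E$ is simple, then $\langle v(E)^2\rangle\ge-2$. Once an ample line bundle $L$ is chosen, $\deg E$ means $(c_1(E),L)$. The sheaf of traceless endomorphisms of a vector bundle $E$ is written $\sEnd_0(E)$.
\end{nota}

\section{Preliminaries}\label{sect:prelim}

\subsection{Hyperk\"ahler fourfolds}

We need two results on the topology of hyperk\"ahler fourfolds.

\begin{fact}\label{fact:b2}
Let $M$ be a hyperk\"ahler fourfold.
\begin{enumerate}
\item
(\cite{Gu}) We have $b_2(M)\le 23$.
\item
(\cite{FWZ}) If $b_2(M)=23$, then $M$ is of $\mathrm{K3}^{[2]}$ type, that is, it is a deformation of the Hilbert square of a K3 surface.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{OG,HT}}]\label{fact:c2}
Let $M$ be of $\mathrm{K3}^{[2]}$ type and let $q$ be its Beauville-Bogomolov form. Then $(H^2(M,\bbZ),q)$ is the orthogonal sum of an even unimodular lattice and $\langle-2\rangle$. If $q^\vee\in\Sym^2H^2(M,\bbQ)$ is the inverse form of $q$, then $c_2(M)=\frac65q^\vee$ in $H^4(M,\bbQ)$.
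\end{fact}

\subsection{Hilbert squares of K3 surfaces}

Let $X$ be a K3 surface. Outside the diagonal, the rational map $X\times X\dashrightarrow X^{[2]}$ is an \'etale morphism. If $(u,v)$ are local coordinates on $X$, then the ideals
\begin{align}\label{eq:chart}
(v-a_1u-a_2,\ u^2-a_3u-a_4)
\end{align}
define local coordinates $(a_1,a_2,a_3,a_4)$ on $X^{[2]}$. The divisor $\Delta$ of non-reduced subschemes is given by $a_3^2+4a_4=0$. The next lemma is classical.

\begin{lem}\label{lem:double}
Let $\pi\colon X\to Y$ be a finite double cover of a smooth surface by a K3 surface. Then the morphism $j\colon Y\to X^{[2]}$, $y\mapsto\pi^{-1}(y)$ is an embedding. In particular, if $n\le 8$ and $p\in U_n$ is general, then $S_p$ is embedded in a Hilbert square.
\end{lem}

\begin{proof}
Clearly $j$ is injective, and it is an immersion outside the branch curve. Near a ramification point we can write $\pi(u,v)=(u^2,v)$. Then $j(y_1,y_2)=(0,y_2,0,y_1)$ in the chart \eqref{eq:chart}, so that $j$ is an immersion. For the last claim, we take the double cover of the del Pezzo surface $S_p$ branched along a smooth member of $|-2K|$.
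\end{proof}

\subsection{Fourier-Mukai transforms on K3 surfaces}

The following results are due to Mukai \cite{M2} and Bridgeland \cite{Br}. See also \cite[Chapters 10 and 16]{Hu}.

\begin{fact}\label{fact:FM}
Let $X$ be a K3 surface and $L$ an ample line bundle. Let $v=(r,D,s)$ satisfy $r>0$, $\langle v^2\rangle=0$ and $\gcd(r,s)=1$. Take a polarization in an open chamber for $v$ whose closure contains $L$, and let $\widehat X$ be the moduli space of stable sheaves with Mukai vector $v$.
\begin{enumerate}
\item
$\widehat X$ is a K3 surface, and its members are $\mu$-semi-stable with respect to $L$.
\item
There is a universal sheaf $\bfE$ on $X\times\widehat X$, and it defines an equivalence $\bfD(X)\to\bfD(\widehat X)$ of bounded derived categories.
\item
Suppose that $\bfE$ is locally free, and put $\bfE_x=\bfE|_{\{x\}\times\widehat X}$ for $x\in X$. Then $\bfE_x$ is simple, and the Kodaira-Spencer map $T_xX\to\Ext^1(\bfE_x,\bfE_x)$ is bijective.
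\end{enumerate}
\end{fact}

\subsection{Curves on K3 surfaces}

\begin{fact}[{Bogomolov-Mumford; see \cite{MM,LL}}]\label{fact:BM}
Every non-zero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.
\end{fact}

For smooth curves the next lemma is found in \cite{Be1}. We recall the argument, since our curves are singular.

\begin{lem}\label{lem:versal}
Let $C$ be a reduced ample curve on a K3 surface $X$ with $H^0(X,\Omega_X(C))=0$. Then every deformation of the abstract curve $C$ over an analytic germ is induced by a deformation of the pair $(X,C)$.
\end{lem}

\begin{proof}
Let $A'\to A$ be a small extension of Artin local $\bbC$-algebras. Take a deformation $(X_A,C_A)$ of the pair and a lift $C_{A'}$ of $C_A$. Since $X$ is smooth, on each affine open set there is a lift of $X_A$ together with an extension of the embedding to $C_{A'}$. Any two such lifts are isomorphic by an isomorphism which is the identity on $X_A$ and on $C_{A'}$. The automorphisms of such a lift are the sections of $\mathcal{H}om(\Omega_X,\calO_X(-C))=T_X(-C)$. Hence the obstruction to gluing lies in $H^2(X,T_X(-C))=H^0(X,\Omega_X(C))^\vee=0$. Thus the map from the Kuranishi space of $(X,C)$ to that of $C$ is smooth, and so it has a section.
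\end{proof}

Ampleness is an open condition, so that the nearby surfaces in Lemma~\ref{lem:versal} are again projective.

\section{Upper bound for the number of points}\label{sect:upper}

The purpose of this section is to prove the following.

\begin{thm}\label{thm:upper}
If $n\ge 14$ and $p\in U_n$ is very general, then $S_p$ has no immersion into a hyperk\"ahler fourfold.
\end{thm}

Let $S=S_p$ and let $f\colon S\to M$ be an immersion into a hyperk\"ahler fourfold. Since $H^0(S,\Omega_S^2)=0$, the symplectic form pulls back to zero. Hence the composition $f^*T_M\cong f^*\Omega_M\to\Omega_S$ gives an exact sequence
\begin{align}\label{eq:normal}
0\to T_S\to f^*T_M\to\Omega_S\to0.
\end{align}
We denote by $r(f)$ the rank of $f^*\colon H^2(M,\bbC)\to H^2(S,\bbC)$. It is also the rank of $f^*$ on $H^{1,1}(M)$. An ample class pulls back to an ample class, so that $r(f)\ge1$.

\begin{prop}\label{prop:count}
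Let $n\ge4$. Suppose that the set of $p\in U_n$ such that $S_p$ has an immersion into a hyperk\"ahler fourfold is not contained in a countable union of proper closed subsets. Then one of these immersions $f\colon S_p\to M$ satisfies
\begin{align}\label{eq:count}
2n-8\le b_2(M)-2-r(f).
\end{align}
\end{prop}

\begin{proof}
By the theory of Hilbert schemes, the triples $(p,M,f)$ are the members of countably many families over smooth varieties. By assumption the base $T$ of one of these families dominates $U_n$. Let $f\colon S\to M$ be the member over a general point $t\in T$. The Kodaira-Spencer map $T_pU_n\to H^1(S,T_S)$ is surjective and $h^1(S,T_S)=2n-8$. By generic smoothness, the Kodaira-Spencer map $\kappa_S\colon T_tT\to H^1(S,T_S)$ is also surjective.

Let $\kappa_M\colon T_tT\to H^1(M,T_M)$ be the Kodaira-Spencer map of the fourfolds. Since $f$ extends over $T$, we have $df\circ\kappa_S=f^*\circ\kappa_M$ as maps to $H^1(S,f^*T_M)$. By \eqref{eq:normal} and $H^0(S,\Omega_S)=0$, the map $df$ is injective on $H^1(S,T_S)$. Hence $\kappa_M$ has rank at least $2n-8$. The same equality shows that the image of $\kappa_M$ is killed by
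\begin{align*}
H^1(M,T_M)\cong H^1(M,\Omega_M)\xrightarrow{\ f^*\ }H^1(S,\Omega_S).
\end{align*}
The kernel of this map has dimension $b_2(M)-2-r(f)$, and we get \eqref{eq:count}.
\end{proof}

\begin{lem}\label{lem:fourteen}
Let $p\in U_{14}$ and let $f\colon S_p\to M$ be an immersion into a fourfold of $\mathrm{K3}^{[2]}$ type. Then $r(f)\ge2$.
\end{lem}

\begin{proof}
Put $S=S_p$. By \eqref{eq:normal},
\begin{align*}
\int_Sf^*c_2(M)=2c_2(S)-(K_S^2)=2\cdot17+5=39.
\end{align*}
Assume that $r(f)=1$. Then $f^*H^2(M,\bbZ)$ is generated by an ample class $A$, and $f^*\alpha=\gamma(\alpha)A$ for some $\gamma\in H^2(M,\bbZ)^\vee$. Fact~\ref{fact:c2} gives $\frac65q^\vee(\gamma,\gamma)(A^2)=39$. The shape of the lattice shows that $q^\vee(\gamma,\gamma)=2a-k^2/2$ with $a,k\in\bbZ$. Therefore
\begin{align*}
(4a-k^2)(A^2)=65,\qquad (A^2)>0.
\end{align*}
Every positive divisor of $65$ is congruent to $1$ modulo $4$, whereas $4a-k^2$ is congruent to $0$ or $3$. This is a contradiction.
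\end{proof}

\begin{proof}[{Proof of Theorem~\ref{thm:upper}}]
Assume the contrary and take $f$ as in Proposition~\ref{prop:count}. By Fact~\ref{fact:b2}~(1),
\begin{align*}
20\le 2n-8\le b_2(M)-2-r(f)\le20.
\end{align*}
Hence $n=14$, $b_2(M)=23$ and $r(f)=1$. This is impossible by Fact~\ref{fact:b2}~(2) and Lemma~\ref{lem:fourteen}.
\end{proof}

\section{A vanishing theorem for K3 surfaces of genus eleven}\label{sect:vanishing}

Throughout this section, $X$ is a K3 surface and $L$ is an ample line bundle with $(L^2)=20$. We assume the following two conditions.
\begin{align}
\tag{A}\label{cond:A}
&\deg C\ge2\ \text{ for every curve } C\subset X.\\
\tag{B}\label{cond:B}
&\deg D\ge11\ \text{ for every line bundle } D \text{ with } h^0(D)\ge2.
\end{align}

\begin{thm}\label{thm:vanishing}
Under the conditions \eqref{cond:A} and \eqref{cond:B}, we have $H^i(X,\Omega_X\otimes L)=0$ for all $i$.
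\end{thm}

We first study the sheaves with the isotropic Mukai vector $(2,L,5)$. The theorem will be deduced in \S\S\,\ref{subsec:proof}.

\subsection{Sheaves with Mukai vector $(2,L,5)$}

\begin{dfn}
A non-zero torsion free sheaf $G$ on $X$ is called \emph{admissible} if it is generated by global sections outside a finite set and $\Hom(G,\calO_X)=0$.
\end{dfn}

A non-zero torsion free quotient of an admissible sheaf is admissible. The next lemma is a form of Lazarsfeld's argument in \cite{La}.

\begin{lem}\label{lem:admissible}
Let $G$ and $G'$ be admissible sheaves.
\begin{enumerate}
\item
We have $\deg G\ge11$.
\item
If $\deg G\le20$, then every non-zero homomorphism $G'\to G$ is generically surjective. In particular $G$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
The line bundle $\det G$ is generated by global sections outside a finite set. If $h^0(\det G)=1$, then $\det G$ is trivial. In this case $\rk G$ general sections trivialize $G$ outside a finite set, so that $G^{\vee\vee}$ is trivial. This contradicts $\Hom(G,\calO_X)=0$. Hence $h^0(\det G)\ge2$, and \eqref{cond:B} applies.

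(2)
Suppose that $\varphi\colon G'\to G$ is neither zero nor generically surjective. Let $I$ be its image and let $Q$ be its cokernel modulo torsion. Both are admissible, so that $\deg G\ge\deg I+\deg Q\ge22$ by (1). This proves the first claim. If $\varphi$ is an endomorphism of $G$, then its characteristic polynomial has constant coefficients. For a root $\lambda$, the map $\varphi-\lambda$ is not generically surjective, and hence $\varphi=\lambda$.
\end{proof}

\begin{prop}\label{prop:bundle}
Let $E$ be a $\mu$-semi-stable torsion free sheaf with $v(E)=(2,L,5)$.
\begin{enumerate}
\item
A subsheaf of $E$ of rank one has at most one independent section.
\item
$E$ is locally free and globally generated, $h^0(E)=7$ and $H^1(E)=H^2(E)=0$.
\item
$h^0(\Sym^2E)=28$ and $H^1(\Sym^2E)=H^2(\Sym^2E)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
Such a subsheaf has degree at most $10$. We apply \eqref{cond:B} to its double dual.

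(2)
Semi-stability gives $H^2(E)=\Hom(E,\calO_X)^\vee=0$. Thus $h:=h^0(E)\ge\chi(E)=7$. Let $E'\subset E$ be the subsheaf generated by $H^0(E)$. It has rank two by (1). A non-zero map $E'\to\calO_X$ would be non-zero on global sections, and its kernel would be a sheaf of rank one with $h-1$ independent sections. By (1) there is no such map. Hence $E'$ is admissible and $H^2(E')=0$.

Put $a=h^1(E')=\dim\Ext^1(E',\calO_X)$ and take the universal extension
\begin{align*}
0\to\calO_X^{\oplus a}\to G\to E'\to0.
\end{align*}
Then $\Hom(G,\calO_X)=0$, and $G$ is globally generated because $H^1(\calO_X)=0$. Thus $G$ is admissible. We have $\chi(G)=(h-a)+2a$, so that
\begin{align*}
v(G)=(2+a,D,h-2),\qquad D=L-F,
\end{align*}
where $F=c_1(E/E')$ is effective or zero. By Lemma~\ref{lem:admissible}~(2), $G$ is simple. Therefore
\begin{align}\label{eq:simple}
(D^2)\ge2(2+a)(h-2)-2\ge18.
\end{align}
If $F\ne0$, then $0<\deg D\le18$ by \eqref{cond:A}, and the Hodge index theorem gives $(D^2)\le18^2/20<18$. Hence $F=0$ and $(D^2)=20$. Now \eqref{eq:simple} forces $a=0$ and $h=7$. The sheaf $E/E'$ has finite length and $\chi(E')=7=\chi(E)$, so that $E'=E$.

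Finally, $E^{\vee\vee}$ is admissible of degree $20$, and hence simple. If $k$ is the length of $E^{\vee\vee}/E$, then $\langle v(E^{\vee\vee})^2\rangle=-4k$. Thus $k=0$.

(3)
Let $K$ be the kernel of $H^0(E)\otimes\calO_X\to E$. The bundle $K^\vee$ is globally generated and $H^0(K)=0$, so that $K^\vee$ is admissible. It has rank $5$ and degree $20$. By Lemma~\ref{lem:admissible}~(2) we get $H^2(K\otimes E)=\Hom(E,K^\vee)^\vee=0$. Then (2) and the exact sequence
\begin{align*}
0\to K\otimes E\to H^0(E)\otimes E\to E\otimes E\to0
\end{align*}
show that $H^1(E\otimes E)=H^2(E\otimes E)=0$. Since $\ch(E)=(2,L,3)$, we have $\chi(E\otimes E)=40$. The claim follows from $E\otimes E=\Sym^2E\oplus L$ and $\chi(L)=12$.
\end{proof}

\subsection{The multiplication map}

\begin{prop}\label{prop:mult}
For every $E$ as in Proposition~\ref{prop:bundle}, the map
\begin{align*}
\Sym^2H^0(E)\to H^0(\Sym^2E)
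\end{align*}
is bijective.
\end{prop}

\begin{proof}
Both sides have dimension $28$, so that it is enough to prove the injectivity. Put $W=H^0(E)^\vee$. Then $E^\vee$ is a subbundle of $W\otimes\calO_X$. The planes $E_x^\vee$ span $W$ when $x$ runs through any dense open subset of $X$. An element of the kernel is a quadratic form $Q$ on $W$ which vanishes on all these planes. We distinguish two cases.

{\bf Step 1}. If $\rk Q\le6$, then $Q=0$.

We can choose a linear map $\psi\colon W\to\bigwedge^2\bbC^4$ such that $Q$ is the pull-back of the Pl\"ucker form. It induces $\psi_E\colon E^\vee\to\bigwedge^2\bbC^4\otimes\calO_X$.

Suppose that $\psi_E$ has generic rank at most one. Then the image of the transpose of $\psi$ is a subspace of $H^0(E)$ which generates a sheaf of rank at most one. By Proposition~\ref{prop:bundle}~(1), this subspace has dimension at most one. Hence $Q=s^2$ for some $s\in H^0(E)$. Since $s^2$ vanishes as a section of $\Sym^2E$, we have $s=0$.

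Suppose next that $\psi_E$ has generic rank two. The isotropic planes of $\bigwedge^2\bbC^4$ are the planes $V_1\wedge V_3$, where $V_1\subset V_3\subset\bbC^4$ is a flag with $\dim V_i=i$. On the flag variety in $\bbP^3\times\check\bbP^3$, they form a bundle with determinant $\calO(-1,-1)$. Thus $\psi_E$ defines a rational map from $X$ to the flag variety. Let $D_1,D_2\in\Pic(X)$ be the pull-backs of the two hyperplane bundles. Taking the determinant of $\psi_E$, we see that $L-D_1-D_2$ is effective or zero. If both $V_1$ and $V_3$ move, then \eqref{cond:B} gives $\deg L\ge22$, which is false. Hence one of them is constant. Then $\psi(W)$ is contained in $V_1\wedge\bbC^4$ or in $\bigwedge^2V_3$. Both are isotropic, so that $Q=0$.

{\bf Step 2}. The rank of $Q$ is not $7$.

Suppose that $Q$ is non-degenerate. Then $G=(E^\vee)^\perp/E^\vee$ is a bundle of rank three with a non-degenerate quadratic form. As a $C^\infty$ quadratic bundle, $W\otimes\calO_X$ is the orthogonal sum of $G$ and the hyperbolic bundle $E^\vee\oplus E$. We reduce the structure groups to the compact orthogonal groups. This gives a real bundle $G_\bbR$ of rank three such that $G=G_\bbR\otimes\bbC$ and $E_\bbR\oplus G_\bbR$ is trivial, where $E_\bbR$ is the real bundle underlying $E$. Hence $G_\bbR$ is orientable and
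\begin{align*}
w_2(G_\bbR)=L \bmod 2,\qquad p_1(G_\bbR)=\ch_2(G)=-2\ch_2(E)=-6.
\end{align*}
For an oriented real bundle of rank three on a four-manifold, we have $p_1\equiv(c^2)\pmod4$ for any integral lift $c$ of $w_2$ (see \cite{DW}). This gives $-6\equiv20\pmod4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}\label{subsec:proof}

We apply Fact~\ref{fact:FM} to $v=(2,L,5)$. By Proposition~\ref{prop:bundle}, the universal sheaf $\bfE$ is locally free. Put $\calA=\sEnd_0(\bfE)$, and let $\pi$ and $\widehat\pi$ be the projections of $X\times\widehat X$ to $X$ and $\widehat X$. We compute
\begin{align*}
\mathbb{H}:=H^2(X\times\widehat X,\calA\otimes\pi^*L^{-1})
\end{align*}
by means of each projection.

{\bf Step 1}. The Atiyah class gives an isomorphism $\alpha\colon H^1(X,T_X\otimes L^{-1})\to\mathbb{H}$.

The Atiyah class of $\bfE$ has a component in $H^1(\calA\otimes\pi^*\Omega_X)$. We regard it as a morphism $\pi^*T_X\to\calA[1]$, or by adjunction as a morphism
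\begin{align}\label{eq:KS}
T_X\to\bfR\pi_*\calA[1].
\end{align}
Each $\bfE_x$ is a simple bundle on a K3 surface. Hence $\sEnd_0(\bfE_x)$ has cohomology only in degree one, where it is $\Ext^1(\bfE_x,\bfE_x)$. The right hand side of \eqref{eq:KS} is therefore a vector bundle, and on the fibers \eqref{eq:KS} is the Kodaira-Spencer map. It is an isomorphism by Fact~\ref{fact:FM}~(3). Tensoring with $L^{-1}$ and taking cohomology, we obtain $\alpha$.

{\bf Step 2}. An element of $\mathbb{H}$ is zero if its restriction to $X\times\{E\}$ is zero for every $E\in\widehat X$.

We have $\sEnd_0(E)\otimes L\cong\Sym^2E$. By Proposition~\ref{prop:bundle}~(3) and the Serre duality, $\sEnd_0(E)\otimes L^{-1}$ has cohomology only in degree two. Thus $R^i\widehat\pi_*(\calA\otimes\pi^*L^{-1})=0$ for $i\neq2$. For $i=2$ it is a vector bundle with fibers $H^2(X,\sEnd_0(E)\otimes L^{-1})$, and $\mathbb{H}$ is its space of sections. This proves the claim.

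{\bf Step 3}. The map $\alpha$ is zero.

Take $\xi\in H^1(X,T_X\otimes L^{-1})$ and $E\in\widehat X$. Let $\at(E)\in H^1(\sEnd(E)\otimes\Omega_X)$ be the Atiyah class. The restriction of $\alpha(\xi)$ to $X\times\{E\}$ is the traceless part of the contraction $\xi\cdot\at(E)$. We show that it is orthogonal to $H^0(\sEnd_0(E)\otimes L)$ under the Serre pairing. By Proposition~\ref{prop:mult}, this space is spanned by the squares of sections $s\in H^0(E)$, that is, by the traceless maps
\begin{align*}
\varphi_s\colon E\to E\otimes L,\qquad t\mapsto s\otimes(t\wedge s).
\end{align*}
For a local endomorphism $\theta$ of $E$ we have $\tr(\varphi_s\circ\theta)=\theta(s)\wedge s$. Hence the pairing with $\varphi_s$ is
\begin{align*}
\xi\cdot\bigl(\at(E)(s)\wedge s\bigr)\in H^2(X,\calO_X).
\end{align*}
The class $\at(E)(s)\in H^1(E\otimes\Omega_X)$ is the obstruction to lifting $s$ to a section of the first jet bundle of $E$. The jet of $s$ is such a lift, so that $\at(E)(s)=0$. By Step 2 we get $\alpha(\xi)=0$.

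Steps 1 and 3 show that $H^1(X,T_X\otimes L^{-1})=0$, and the Serre duality gives $H^1(X,\Omega_X\otimes L)=0$. By the Riemann-Roch formula $\chi(\Omega_X\otimes L)=(L^2)-20=0$. Hence $H^0$ and $H^2$ vanish as well.
\qed

\section{Construction of the immersions}\label{sect:immersion}

In this section we prove the next theorem.

\begin{thm}\label{thm:immersion}
If $n\le13$ and $p\in U_n$ is general, then there are a K3 surface $X$ and an immersion $S_p\to X^{[2]}$ which is birational onto its image.
\end{thm}

\subsection{Pairs of rational curves}

\begin{dfn}
Let $z=(z_1,\ldots,z_m)$ be distinct points of $\bbP^1\times\bbP^1$. A \emph{realization} of $z$ consists of a K3 surface $X$ and morphisms $\nu_1,\nu_2\colon\bbP^1\to X$ with the following properties.
\begin{enumerate}
\item
$\nu_1$ and $\nu_2$ are birational onto distinct curves $\Gamma_1$ and $\Gamma_2$, and $\Gamma_1\cup\Gamma_2$ has only nodes.
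\item
$\{(s,t)\mid\nu_1(s)=\nu_2(t)\}=\{z_1,\ldots,z_m\}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:product}
Let $(X,\nu_1,\nu_2)$ be a realization of $z$, and let $S$ be the blow-up of $\bbP^1\times\bbP^1$ at $z$. Then the rational map $(s,t)\mapsto\{\nu_1(s),\nu_2(t)\}$ extends to an immersion $S\to X^{[2]}$ which is birational onto its image.
\end{lem}

\begin{proof}
The $\nu_i$ are immersions. Hence the map is defined and is an immersion outside $z$. It is generically injective since $\Gamma_1\ne\Gamma_2$.

Near $z_i$ we choose coordinates such that $\nu_1(s)=(s,0)$ and $\nu_2(t)=(0,t)$. Consider the chart $t=\lambda s$ of $S$. The ideal of the two points $(s,0)$ and $(0,\lambda s)$ is $(v+\lambda u-\lambda s,\ u^2-su)$. In the coordinates \eqref{eq:chart} our map is
\begin{align*}
(s,\lambda)\mapsto(-\lambda,\lambda s,s,0),
\end{align*}
which is regular and is an immersion. The other chart is obtained by exchanging the two curves.
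\end{proof}

\subsection{K3 surfaces of Picard number two}

Fix an integer $m$ with $8\le m\le12$ and put $e=m-2$. We consider the even hyperbolic lattice $\bbZ L\oplus\bbZ\Gamma$ given by
\begin{align*}
(L^2)=20,\qquad(L,\Gamma)=e,\qquad(\Gamma^2)=-2.
\end{align*}
It is the Picard lattice of a K3 surface $X$ (see \cite[Chapter 14]{Hu}). After applying reflections and a change of sign, we may assume that $L$ is nef.

\begin{lem}\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item
$L$ is ample and satisfies \eqref{cond:A} and \eqref{cond:B}.
\item
There is a reduced curve $\Gamma_1+\Gamma_2\in|L|$ such that $\Gamma_1$ is a smooth rational curve, $\Gamma_2$ is an integral rational curve and $(\Gamma_1,\Gamma_2)=m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D=xL+y\Gamma$ we have
\begin{align}\label{eq:disc}
(\deg D)^2=(e^2+40)y^2+20(D^2).
\end{align}

(1)
Let $D$ be an integral curve, so that $(D^2)\ge-2$. If $y=0$, then $\deg D\ge20$. Otherwise \eqref{eq:disc} gives $\deg D\ge e$. Thus every curve has degree at least $e\ge6$. It follows that $L$ is ample and that \eqref{cond:A} holds.

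If \eqref{cond:B} fails, then there is an integral curve $D$ with $(D^2)\ge0$ and $\deg D\le10$. Since $e^2+40\ge76$ and $(D^2)$ is even, \eqref{eq:disc} forces $y^2=1$ and $(D^2)=0$. Then $e^2+40$ is a square which is at most $100$. But its possible values are $76$, $89$, $104$, $121$ and $140$. Hence \eqref{cond:B} holds.

(2)
The class $\Gamma$ is effective by the Riemann-Roch formula. It has the least possible degree $e$, so that it is represented by a smooth rational curve $\Gamma_1$. The class $L-\Gamma$ has square $18-2e\ge-2$ and degree $20-e>0$, and hence it is effective.

We claim that every member of $|L-\Gamma|$ is integral. For $e\ge7$ this follows from $20-e<2e$. For $e=6$, a non-integral member would be a sum of two integral curves of degrees $(6,8)$ or $(7,7)$. By \eqref{eq:disc} there is no integral curve of degree $7$ or $8$, and the claim follows.

By Fact~\ref{fact:BM}, there is thus an integral rational curve $\Gamma_2\in|L-\Gamma|$. We have $(\Gamma_1,\Gamma_2)=e+2=m$, and in particular $\Gamma_2\neq\Gamma_1$.
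\end{proof}

\begin{prop}\label{prop:realization}
For $8\le m\le12$, a general $z\in(\bbP^1\times\bbP^1)^m$ has a realization.
\end{prop}

\begin{proof}
Let $C=\Gamma_1+\Gamma_2\subset X$ be as in Lemma~\ref{lem:lattice}. By Theorem~\ref{thm:vanishing} we have $H^0(X,\Omega_X(C))=0$.

We first make $C$ nodal. At each singular point of $C$ we take a general perturbation of the parametrizations of the branches. This is a $\delta$-constant one-parameter deformation of the plane curve germ, and its nearby fibers have only nodes. On a curve there is no obstruction to gluing local deformations, so that these are induced by a deformation of $C$. By construction the family has a simultaneous normalization, and its fibers are $\bbP^1\sqcup\bbP^1$. By Lemma~\ref{lem:versal}, the family is induced by a deformation of $(X,C)$. We replace $(X,C)$ by a nearby member. Then $C=\Gamma_1+\Gamma_2$ is an ample nodal curve with two rational components, and we still have $(C^2)=20$ and $(\Gamma_1,\Gamma_2)=m$. The vanishing $H^0(X,\Omega_X(C))=0$ is kept by semi-continuity.

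The normalizations of $\Gamma_1$ and $\Gamma_2$ now give a realization of some $z^0\in(\bbP^1\times\bbP^1)^m$. The curve $C$ is obtained from $\bbP^1\sqcup\bbP^1$ by identifying pairs of points, and $m$ of these pairs are the entries of $z^0$. Moving these $m$ pairs and keeping the others, we get a deformation of $C$ over a neighborhood of $z^0$. We apply Lemma~\ref{lem:versal} again. It shows that every $z$ in an analytic neighborhood of $z^0$ has a realization in which $\Gamma_1+\Gamma_2$ is ample of square $20$.

Polarized K3 surfaces of degree $20$ form a bounded family. Hence the set of $z$ having such a realization is constructible. It has an interior point in the analytic topology, and so it contains a dense Zariski open set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:immersion}}

The case $n\le8$ is contained in Lemma~\ref{lem:double}. Let $9\le n\le13$ and put $m=n-1$. The projections from $p_1$ and $p_2$ define a morphism $S_p\to\bbP^1\times\bbP^1$. It contracts the line $\overline{p_1p_2}$ and the exceptional curves over $p_3,\ldots,p_n$. Thus $S_p$ is the blow-up of $\bbP^1\times\bbP^1$ at $m$ points. Conversely, a general $m$-tuple arises in this way up to automorphisms of the two factors. Hence for a general $p$ these points have a realization by Proposition~\ref{prop:realization}, and Lemma~\ref{lem:product} gives the immersion.
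\qed

\begin{rmk}
For $n=13$, both $\Gamma_1$ and $\Gamma_2$ are smooth. The image of $S_p$ then has exactly $\binom{12}{2}=66$ singular points, which correspond to the pairs of distinct points of $\Gamma_1\cap\Gamma_2$. At each of them two smooth branches meet transversally.
\end{rmk}

\section{Embedding of the blow-up at nine points}\label{sect:embedding}

In this section we prove the following.

\begin{thm}\label{thm:nine}
For a general $p\in U_9$, there is an embedding of $S_p$ into a hyperk\"ahler fourfold.
\end{thm}

We embed the blow-up at $p_1,\ldots,p_8$ by Lemma~\ref{lem:double}. We choose the double cover so that a Lagrangian plane meets the image exactly at $p_9$, and then we flop this plane.

\subsection{Choice of the double cover}

Fix a general $p\in U_9$, and let $Y$ be the blow-up of $\bbP^2$ at $p_1,\ldots,p_8$. It is a del Pezzo surface of degree one, and we put $A=-K_Y$. We use the standard properties of such a surface. The system $|A|$ is a pencil of integral curves of arithmetic genus one with one base point $o$. We have $h^0(2A)=4$, and $|2A|$ defines a double cover of a quadric cone, branched at the vertex and along a smooth connected curve of degree six.

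Let $E\in|A|$ be the member through $p_9$, and let $u\in H^0(A)$ be its equation. The curve $E$ is smooth. Let $N\subset Y$ be the strict transform of the plane cubic which passes through $p_1,\ldots,p_6$ and is singular at $p_9$. It is an integral curve with one node, and $(A,N)=3$. We write $N|_E=2p_9+r$. If $h$ is the class of a line, then on $E$ we have
\begin{align*}
o\sim3h-p_1-\cdots-p_8,\qquad r\sim3h-p_1-\cdots-p_6-2p_9.
\end{align*}
Since the $p_i$ are general points of $E$, it follows that
\begin{align}\label{eq:general}
r\ne p_9,\qquad2p_9\not\sim2o,\qquad p_9+r\not\sim2o.
\end{align}

Let $\nu\colon\bbP^1\to N$ be the normalization. We denote by $V\subset H^0(\bbP^1,\nu^*A)$ the space of sections which take opposite values at the two points over $p_9$. It has dimension three and contains $\nu^*u$.

\begin{lem}\label{lem:square}
There are $g\in V$ and $\beta\in H^0(Y,2A)$ such that $\nu^*\beta=g^2$ and $\beta(p_9)\ne0$.
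\end{lem}

\begin{proof}
Since $(2A-N,A)<0$, the restriction $H^0(Y,2A)\to H^0(N,2A|_N)$ is injective. The target has dimension six, so that the cokernel has dimension two. For $g\in V$, the square $g^2$ descends to $N$. The condition that $g^2$ comes from $Y$ therefore defines a subscheme $Z$ of the plane of lines in $V$, cut out by two quadratic equations. It contains $[\nu^*u]$.

We claim that the tangent space of $Z$ at $[\nu^*u]$ is zero. Suppose that $\nu^*u\cdot g'=\nu^*\beta'$ with $g'\in V$ and $\beta'\in H^0(2A)$. Then $\beta'|_E$ is a section of $\calO_E(2o)$ which vanishes at $p_9$ and $r$. It is zero by \eqref{eq:general}. Hence $\beta'=uu'$ with $u'\in H^0(A)$, and $g'=\nu^*u'$. The two values of $g'$ over $p_9$ are both equal and opposite, so that $u'(p_9)=0$. Thus $u'\in\bbC u$, which proves the claim.

By B\'ezout's theorem, $Z$ has another point $[g]$. Take $\beta$ with $\nu^*\beta=g^2$, and suppose that $\beta(p_9)=0$. Then $\beta$ vanishes doubly on both branches of $N$, so that its divisor is singular at $p_9$. By \eqref{eq:general} we again have $\beta|_E=0$ and $\beta=uu'$. Since $E$ is smooth, $u'(p_9)=0$. Then $\beta\in\bbC u^2$ and $[g]=[\nu^*u]$, a contradiction.
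\end{proof}

\begin{prop}\label{prop:cover}
For a general $p\in U_9$, there are a K3 surface $X$, a finite double cover $\pi\colon X\to Y$ which is unramified over $p_9$, and a smooth rational curve $C\subset X$ such that $\pi|_C$ is the normalization of $N$.
\end{prop}

\begin{proof}
Take $g$ and $\beta$ as in Lemma~\ref{lem:square}. Let $X$ be the surface $w^2=\beta$ in the total space of $A$. The map $(\nu,g)\colon\bbP^1\to X$ is a closed embedding, because $\nu$ is an immersion and $g$ separates the two points over $p_9$. We let $C$ be its image. It remains to show that the curve $B=\{\beta=0\}$ can be taken to be smooth.

We first note that $B$ is reduced and has at most double points. Indeed, $B$ is the pull-back of a plane section of the quadric cone. If the plane misses the vertex, then $B$ is a generically \'etale double cover of a smooth conic. Otherwise $\beta=u_1u_2$ with $u_i\in H^0(A)$. If $u_1$ and $u_2$ were proportional, then $g$ would be a multiple of $\nu^*u_1$. It would have equal and opposite values over $p_9$, contradicting $\beta(p_9)\ne0$. Hence $B$ is a union of two integral curves of arithmetic genus one, which meet transversally at $o$. Our assertion holds in both cases. It follows that the minimal resolution $\widetilde X$ of $X$ is a K3 surface.

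Suppose that $B$ is singular. Let $\iota$ be the covering involution of $\widetilde X$ and $\widetilde C$ the strict transform of $C$. The $\iota$-invariant part of $\Pic(\widetilde X)$ contains $\Pic(Y)$ and the sum of the exceptional curves, so that it has rank at least $10$. The $(-2)$-curves $\widetilde C$ and $\iota(\widetilde C)$ are distinct, and their difference is a non-zero anti-invariant class. Hence $\widetilde X$ has Picard number at least $11$. Such K3 surfaces are the members of countably many algebraic families of dimension at most $9$.

On the other hand, $p$ is recovered up to $\PGL(3,\bbC)$ from $\widetilde X$ and finitely many classes in $\Pic(\widetilde X)$. Namely, the morphism $\widetilde X\to\bbP^2$ is given by the complete linear system of a nef class of square two. Each of $p_1,\ldots,p_8$ is the image of a $(-2)$-curve, and $p_9$ is the singular point of the image of the $(-2)$-curve $\widetilde C$. Thus $p$ lies in a countable union of constructible sets of dimension at most $9+8<\dim U_9$.

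Therefore $B$ is smooth for a very general $p$. The set of $p$ for which a pair $(g,\beta)$ with smooth $B$ exists is constructible, so that it contains a dense open set.
\end{proof}

\subsection{Flop of a plane}

Let $C$ be a smooth rational curve on a K3 surface $X$. Then $P=C^{[2]}\subset X^{[2]}$ is a plane. We recall Mukai's elementary transformation \cite{M1}. The exceptional divisor of the blow-up $\widetilde M\to X^{[2]}$ along $P$ is the incidence variety $I\subset P\times\check P$. There is a blow-down $\widetilde M\to M$ to a symplectic manifold which restricts to the second projection $I\to\check P$. The following lemma is well known, and we include its proof.

\begin{lem}\label{lem:flop}
$M$ is projective, and hence it is a hyperk\"ahler fourfold.
\end{lem}

\begin{proof}
Let $X\to\overline X$ be the contraction of $C$, and let $\rho\colon X^{[2]}\to\Sym^2\overline X$ be the induced birational morphism of projective varieties. Let $D_C\in\Pic(X^{[2]})$ be the class induced by $\calO_X(C)\boxtimes\calO_X(C)$, and put $D=-D_C-\Delta$. An integral curve contracted by $\rho$ is of one of the following types.
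\begin{enumerate}
\item[(a)]
A fiber of $\Delta\to X$. The degrees of $D_C$ and $\Delta$ on it are $0$ and $-2$.
\item[(b)]
A curve $x+C$ with $x\notin C$. The degrees of $D_C$ and $\Delta$ on it are $-2$ and $0$.
\item[(c)]
A curve in $P$. The degrees of $D_C$ and $\Delta$ on a line of $P$ are $-2$ and $2$.
\item[(d)]
A curve in the ruled surface $\Delta|_C\to C$.
\end{enumerate}
In (d) we have $T_X|_C\cong\calO(2)\oplus\calO(-2)$. The negative section is given by $T_C\subset T_X|_C$, and it lies in $P$. The class of any other integral curve on this surface is a multiple of the negative section plus a positive multiple of the fiber. Hence $D$ is $\rho$-nef, and it has degree zero exactly on the contracted curves which lie in $P$.

By the relative base point free theorem \cite[Theorem 3.24]{KM}, a multiple of $D$ defines a birational morphism $X^{[2]}\to M_0$ to a normal projective variety whose only non-trivial fiber is $P$. Then $M\to M_0$ is a proper morphism whose only non-trivial fiber is $\check P$. The transform of an anti-ample line bundle on $X^{[2]}$ is positive on $\check P$, and so it is ample over $M_0$. Thus $M$ is projective. The fundamental group and the space of two-forms are birational invariants, and the last claim follows.
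\end{proof}

\subsection{Proof of Theorem~\ref{thm:nine}}

Take $\pi\colon X\to Y$ and $C$ as in Proposition~\ref{prop:cover}, and let $j\colon Y\to X^{[2]}$ be the embedding of Lemma~\ref{lem:double}. A fiber of $\pi$ is a subscheme of $C$ only if it lies over the node of $N$. Hence $j(Y)$ and $P=C^{[2]}$ meet only at $j(p_9)=\{x_1,x_2\}$.

We identify $T_{x_1}X$ and $T_{x_2}X$ with $T=T_{p_9}Y$ by $d\pi$. Then the tangent space of $X^{[2]}$ at $j(p_9)$ is $T\oplus T$, and that of $j(Y)$ is the diagonal. The tangent space of $P$ is $T_1\oplus T_2$, where $T_1$ and $T_2$ are the tangent lines to the two branches of $N$. Since $T_1\ne T_2$, the intersection is transversal.

It follows that the strict transform $S\subset\widetilde M$ of $j(Y)$ is the blow-up of $Y$ at $p_9$, that is, $S\cong S_p$. Moreover $S$ meets $I$ transversally along the whole fiber $F$ of $I\to P$ over $j(p_9)$. The projection $I\to\check P$ maps $F$ isomorphically onto a line, so that $S\to M$ is injective. At a point of $F$, the kernel of the differential of $\widetilde M\to M$ is the tangent line to the fiber of $I\to\check P$. This line is tangent to $I$ but not to $F=S\cap I$, and hence it is not tangent to $S$. Therefore $S\to M$ is an embedding, and $M$ is a hyperk\"ahler fourfold by Lemma~\ref{lem:flop}.
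\qed

\medskip

For a very general $p\in U_n$, our results give the following picture.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l | l l}
number of points & immersion of $S_p$ & embedding of $S_p$\\
\hline
$n\le8$          & exists             & exists (classical)\\
$n=9$            & exists             & exists\\
$10\le n\le13$   & exists             & not decided here\\
$n\ge14$         & does not exist     & does not exist
\end{tabular}
\end{center}

\end{document}
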